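\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Sharp Lieb-Thirring inequalities]{Sharp Lieb-Thirring inequalities
on the half-line with Hardy term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the Ekholm-Frank inequality
\[
\tr\left(-\frac{d^2}{dr^2}-\frac1{4r^2}-V\right)_-^\gamma
\le C_{\gamma,\alpha}\int_{\R_+}V(r)_+^{\gamma+\frac{1+\alpha}2}r^\alpha\,dr .
\]
At the critical exponent $\gamma=\frac{1-\alpha}2$ it equals
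$\sup_{s>0}s^{1-\alpha}I_0(s)K_0(s)$ for every $\alpha\in[0,1)$. For
$\frac{1-\alpha}2<\gamma\le\frac{3-\alpha}2$ and $\gamma\ge\alpha$ it equals
the best constant for the lowest eigenvalue alone. In the unweighted case
this covers all $\frac12\le\gamma\le\frac32$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about optimal constants in bounds on the negative eigenvalues
of half-line Schr\"odinger operators. The model for such bounds is the
Lieb-Thirring inequality
\begin{equation}\label{eq:lt}
\tr_{L_2(\R)}\left(-\frac{d^2}{dx^2}-V\right)_-^\gamma
\le L_\gamma\int_\R V(x)_+^{\gamma+\frac12}\,dx ,
\end{equation}
where $v_\pm:=\max\{\pm v,0\}$. It is due to \cite{LiTh} for $\gamma>1/2$ and
to Weidl \cite{Wei} for $\gamma=1/2$. The best constant is the semi-classical
one for $\gamma\ge3/2$ \cite{LiTh,AiLi}. For smaller $\gamma$ it was
conjectured in \cite{LiTh} to be the best constant for a single eigenvalue.
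This was proved by Hundertmark-Lieb-Thomas \cite{HuLiTh} for $\gamma=1/2$
and, in recent preprints, by Read-Schulz \cite{ReSc} for $\gamma=1$ and by
OpenAI \cite{OA1,OA2} for all $1/2<\gamma<3/2$.

On $\R_+=(0,\infty)$, with a Dirichlet condition at the origin, more is true.
Egorov-Kondrat'ev \cite{EgKo} found that a weight $r^\alpha$ gives access to
moments of order less than $1/2$. Ekholm-Frank \cite{EkFr} reached the
critical order and, at the same time, subtracted the full Hardy potential.
They proved
\begin{equation}\label{eq:ef}
\tr_{L_2(\R_+)}\left(-\frac{d^2}{dr^2}-\frac1{4r^2}-V\right)_-^\gamma
\le C_{\gamma,\alpha}\int_{\R_+}V(r)_+^{\gamma+\frac{1+\alpha}2}r^\alpha\,dr
\end{equation}
for $0\le\alpha<1$ and $\gamma\ge\frac{1-\alpha}2$. From now on
$C_{\gamma,\alpha}$ denotes the best constant. The bracketing method of
\cite{EkFr} does not identify it, and the estimate obtained there for
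$\alpha=0$, $\gamma=1/2$ is $0.533\le C_{1/2,0}\le1.185$. Commutation methods
have since given sharp inequalities for Robin boundary conditions without
Hardy term \cite{ExLaUs,Sc} and bounds on moments of order $3/2$ with a Hardy
term \cite{La}. To our knowledge, however, $C_{\gamma,\alpha}$ has not been
determined for any pair $(\gamma,\alpha)$.

Our main result, Theorem \ref{main}, gives
\[
C_{\frac{1-\alpha}2,\alpha}=\sup_{s>0}s^{1-\alpha}I_0(s)K_0(s),
\qquad 0\le\alpha<1,
\]
where $I_0$, $K_0$ are the modified Bessel functions. Thus the lower bound
which \cite{EkFr} derived from delta potentials is exact. The theorem also
settles a range of non-critical exponents. For $\alpha\le1/3$ it shows that a
single bound state is optimal whenever the power of $V$ in \eqref{eq:ef} lies
between one and two. This is the analogue for \eqref{eq:ef} of the
Lieb-Thirring conjecture.

Our proof owes much to \cite{OA1,OA2}. From \cite{OA1} we take the idea of
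joining two diagonal matrices by a path, found by a parity argument with
nested trial spaces, and of studying this path through a quadratic matrix
pencil. From \cite{OA2} we take the factorization of the pencil and the
integration over a spectral parameter (Step 3 in Subsection
\ref{sec:comparison}). All that we need from these papers is proved below or
is classical. Our path solves a matrix Riccati equation, a tool used for
\eqref{eq:lt} by Benguria-Loss \cite{BeLo}. In the critical case we combine
it with monotonicity in the spectral parameter, in the spirit of
\cite{HuLiTh}.

The main obstacle in the non-critical case is the loss of translation
invariance. On the line the constant term of the pencil is the matrix of
binding energies, and the optimizer is explicit. Here the optimizer is not
known in closed form, and we build from it a pencil whose constant term
varies with the position. The additional terms caused by this are controlled
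by a new matrix inequality, Lemma \ref{key}. Its hypotheses are then verified
by a barrier argument for the Euler-Lagrange equation.

The last section transfers the results to some related half-line operators.

\section{Main result}

Let $H_0$ be the non-negative operator in $L_2(\R_+)$ given by the closure of
\[
h[u]:=\int_{\R_+}\left(|u'|^2-\frac{|u|^2}{4r^2}\right)dr
=\int_{\R_+}\left|\left(r^{-1/2}u\right)'\right|^2r\,dr,
\quad u\in C_0^\infty(\R_+).
\]
For real $V\in L_{1,\loc}(\R_+)$ the operator $H_0-V$ is likewise defined
from its form on $C_0^\infty(\R_+)$. Throughout we write
\[
p:=\gamma+\frac{1+\alpha}2,\qquad \tau:=p-1,\qquad q:=\frac p{p-1},
\]
and we introduce the Sobolev constant
\[
S_{p,\alpha}:=\sup_{0\ne u\in C_0^\infty(\R_+)}
\frac{\left\|r^{-\alpha/p}|u|^2\right\|_{L_q(\R_+)}}{h[u]+\|u\|^2}.
\]
By the duality of $L_p$ and $L_q$, the infimum of $\int V_+^pr^\alpha dr$ over
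all $V$ for which $H_0-V$ has spectrum below $-1$ is $S_{p,\alpha}^{-p}$. By
scaling, $S_{p,\alpha}^p$ is therefore the best constant in \eqref{eq:ef} when
only the lowest eigenvalue is kept. In particular,
\begin{equation}\label{eq:lower}
S_{p,\alpha}^p\le C_{\gamma,\alpha}<\infty,\qquad p\ge1,\quad 0\le\alpha<1.
\end{equation}

\begin{theorem}\label{main}
Let $0\le\alpha<1$.
\begin{enumerate}
\item[(a)] If $\gamma=\frac{1-\alpha}2$, then
$C_{\gamma,\alpha}=\sup_{s>0}s^{1-\alpha}I_0(s)K_0(s)$.
\item[(b)] If $\frac{1-\alpha}2<\gamma\le\frac{3-\alpha}2$ and
$\gamma\ge\alpha$, then $C_{\gamma,\alpha}=S_{p,\alpha}^p$.
\end{enumerate}
\end{theorem}

For $\alpha=0$ the supremum in (a) was evaluated numerically in \cite{EkFr},
so that $C_{1/2,0}\approx0.533$. Part (a) is the case
$f(\kappa)=\kappa^{1-\alpha}$ of the following description of all bounds that
are linear in $V$.

\begin{theorem}\label{linear}
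Let $f:\R_+\to[0,\infty)$ be continuous and non-decreasing, and assume that
\[
w_f(r):=\sup_{\kappa>0}f(\kappa)\,rI_0(\kappa r)K_0(\kappa r)
\]
is finite. If the form of $H_0-V$ is bounded from below, then its negative
min-max values $-\kappa_1^2\le-\kappa_2^2\le\dots$ satisfy
\begin{equation}\label{eq:linear}
\sum_jf(\kappa_j)\le\int_{\R_+}V(r)_+\,w_f(r)\,dr .
\end{equation}
Every continuous function $w$ that can replace $w_f$ in \eqref{eq:linear}
satisfies $w\ge w_f$.
\end{theorem}

\begin{remark}
The weight $w_f$ is finite exactly when $f(\kappa)=O(\kappa)$ at infinity and
$f(\kappa)=O(1/|\log\kappa|)$ at zero. Hence \eqref{eq:linear} includes
logarithmic moments, which weigh shallow eigenvalues more than any power
does.
\end{remark}

\begin{remark}
For $1/2\le\gamma\le3/2$ one has $C_{\gamma,0}>L_\gamma$. Indeed, if the
optimal whole-line ground state is centered at a large distance $r_0$ and cut
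off near the origin, the loss is exponentially small, while the gain from the
Hardy term is of order $r_0^{-2}$.
\end{remark}

\begin{remark}
We do not determine $C_{\gamma,\alpha}$ for $\gamma>\frac{3-\alpha}2$, nor for
$\frac{1-\alpha}2<\gamma<\alpha$. The second range is empty unless
$\alpha>1/3$. The restriction $\gamma\ge\alpha$ enters only through
Proposition \ref{profile}. In both ranges Theorem \ref{main} gives upper
bounds, since $\Gamma(p+1)C_{\gamma,\alpha}/\Gamma(\gamma+1)$ is
non-increasing in $\gamma$ by the argument of \cite{AiLi}, see
\cite[Section 3.2]{EkFr}.
\end{remark}

\section{Proof of the sharp inequalities}

We state three ingredients in Subsection \ref{sec:ingredients} and deduce the
theorems from them in Subsection \ref{sec:proof}. The ingredients themselves
are proved in Section \ref{sec:proofs}.

\subsection{Riccati equations on a finite interval}\label{sec:ingredients}

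Let $\Omega=[x_-,x_+]$ be a compact interval. A \emph{path} is a $C^1$ map
from $\Omega$ into the real symmetric $N\times N$ matrices. Scalars stand for
multiples of the identity. We shall use the standard comparison principle.

\begin{lemma}\label{order}
Let $B_1,B_2$ be paths with $B_1'-B_1^2\le B_2'-B_2^2$. If $B_1\le B_2$ at
$x_-$, then $B_1\le B_2$ on $\Omega$. If $B_1\ge B_2$ at $x_+$, then
$B_1\ge B_2$ on $\Omega$. Strict inequalities are preserved as well.
\end{lemma}

\begin{proof}
Solve $\Lambda'=-\frac12(B_1+B_2)\Lambda$ with $\Lambda(x_-)=1$. Then
$\Lambda$ is invertible and $\Lambda^T(B_2-B_1)\Lambda$ is non-decreasing.
\end{proof}

Let $U=\diag(U_1,\dots,U_N)$ and the scalar function $V\ge0$ be continuous on
$\Omega$. We say that $V$ \emph{binds} $U$ if there are real subspaces
$F_1\subset\dots\subset F_N\subset C_0^\infty(x_-,x_+)$ with $\dim F_j=j$ and
\begin{equation}\label{eq:binds}
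\int_\Omega\left(v'^2+U_jv^2\right)dx<\int_\Omega Vv^2\,dx,
\qquad 0\ne v\in F_j .
\end{equation}
The first ingredient distributes such a potential over $N$ coupled channels.

\begin{proposition}\label{path}
Assume that $V$ binds $U$. Let $B_0$ be a diagonal path with $B_0'=B_0^2-U$
and let $D>0$ be a diagonal matrix. Then there are a path $B$ and a
continuous matrix function $W$ such that
\begin{equation}\label{eq:riccati}
B'=B^2-U+W,\qquad W\ge0,\qquad \tr W\le V,
\end{equation}
and $B(x_-)=B_0(x_-)$, $B(x_+)=B_0(x_+)+D$.
\end{proposition}

For the other two ingredients let $1<p<2$, so that $0<\tau<1$ and
$q=1+1/\tau$. With a positive solution of the scalar equation
\begin{equation}\label{eq:el}
-u_j''+U_ju_j=V_ju_j,\qquad V_j:=q\,u_j^{2/\tau},
\end{equation}
we associate the functions
\begin{equation}\label{eq:tec}
t_j:=-u_j'/u_j,\qquad e_j:=t_j^2+u_j^{2/\tau},\qquad c_j:=e_j-U_j .
\end{equation}
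Differentiation gives
\begin{equation}\label{eq:tecode}
t_j'=t_j^2-U_j+V_j=c_j+\tau^{-1}u_j^{2/\tau},\qquad e_j'=2c_jt_j .
\end{equation}

\begin{proposition}\label{comparison}
Let $u_1,\dots,u_N$ be positive solutions of \eqref{eq:el} on $\Omega$. Assume
that, at every point, $c_j\ge0$ for all $j$ and both $e_j$ and $e_j-2c_j$ are
non-increasing in $j$. If $V$ binds $U$, then
\[
\sum_{j=1}^N\int_\Omega V_j^p\,dx\le\int_\Omega V^p\,dx .
\]
\end{proposition}

For constant $U_j$ and the decaying solutions on the line one has $c_j=0$,
which is the situation of \cite{OA1}. We shall apply the proposition to
dilates of the following function.

\begin{proposition}\label{profile}
Let $0<\beta\le1$ and $U_*(x):=x^\beta-\frac1{4x^2}$. Let $\mathcal H$ be the
completion of $C_0^\infty(\R_+)$ in the norm
$(\int(u'^2+U_*u^2)\,dx)^{1/2}$. Then \eqref{eq:el} with $U_*$ in place of
$U_j$ has a positive solution $u_*\in\mathcal H$ on $\R_+$ for which
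$V_*\in L_p(\R_+)$, $c_*>0$, and both $x^2e_*$ and $x^2(e_*-2c_*)$ are
non-decreasing in $x$.
\end{proposition}

\subsection{Proof of the main theorems}\label{sec:proof}

The argument has four steps. Step 2 proves Theorem \ref{linear}, and with it
Theorem \ref{main}(a). Steps 3 and 4 prove Theorem \ref{main}(b).

\emph{Step 1.}
Call $\mu_1\ge\dots\ge\mu_N>0$ \emph{admissible} if there are nested real
subspaces $F_j\subset C_0^\infty(\R_+)$ of dimension $j$ with
$h[v]+\mu_j\|v\|^2<\int Vv^2\,dr$ for $0\ne v\in F_j$. If
$-\kappa_1^2,\dots,-\kappa_N^2$ are the first negative min-max values, then
any such sequence with $\mu_j<\kappa_j^2$ is admissible. This holds because
there are real orthonormal functions in $C_0^\infty(\R_+)$ on which the matrix
of the form is arbitrarily close to $\diag(-\kappa_j^2)$. It is therefore
enough to estimate admissible sequences.

Fix one, and let $\Omega\subset\R_+$ be any compact interval whose interior
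contains the supports of the functions in $F_N$. Admissibility persists when
$V$ is replaced by $V_+$, and under small perturbations in $L_1(\Omega)$. The
bounds below involve only integrals of $V^p$ over $\Omega$ against continuous
weights. In proving them we may thus assume that $V$ is non-negative and
continuous.

\emph{Step 2.}
Put $U_j:=\mu_j-\frac1{4r^2}$, and let $B_-$ and $B_+$ be the diagonal paths
with entries
\[
-\frac d{dr}\log\left(\sqrt r\,I_0(\sqrt{\mu_j}\,r)\right)
\quad\text{and}\quad
-\frac d{dr}\log\left(\sqrt r\,K_0(\sqrt{\mu_j}\,r)\right),
\]
respectively. Both solve $B_\pm'=B_\pm^2-U$. By the Wronskian relation
\cite[9.6.15]{AbSt},
\[
G:=(B_+-B_-)^{-1}=\diag(g_j),\qquad
g_j(r)=rI_0(\sqrt{\mu_j}\,r)K_0(\sqrt{\mu_j}\,r).
\]
Since $g_j$ is the diagonal of the kernel of $(H_0+\mu_j)^{-1}$, we have
$g_1\le\dots\le g_N$.

Proposition \ref{path} gives a solution of \eqref{eq:riccati} which equals
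$B_-$ at the left endpoint and $B_+$ at the right endpoint. Lemma \ref{order}
yields $B_-\le B\le B_+$. Hence $X:=G^{1/2}(B-B_-)G^{1/2}$ runs from $0$ to
$1$ and satisfies $X^2\le X$. Using $G'=-G(B_++B_-)$ we find
\[
X'=G^{1/2}WG^{1/2}+XG^{-1}X-\tfrac12\left(G^{-1}X+XG^{-1}\right).
\]
Let $f_j:=f(\sqrt{\mu_j})$ and $M:=\diag(f_j)$. Both $f_j$ and $g_j^{-1}$ are
non-increasing in $j$, so
\[
\tr MG^{-1}X^2-\tr MXG^{-1}X
=\frac12\sum_{i,j}(f_i-f_j)(g_i^{-1}-g_j^{-1})X_{ij}^2\ge0 .
\]
It follows that
\[
(\tr MX)'\le\tr MGW-\tr MG^{-1}(X-X^2)\le V\max_jf_jg_j .
\]
Integration gives $\sum_jf_j\le\int_\Omega V\max_jf_jg_j\,dr$. As
$f_jg_j\le w_f$, this proves \eqref{eq:linear}.

For the optimality we use concentrated potentials, as in \cite{EkFr}. Fix
$\kappa,r_0>0$ and let $u:=(H_0+\kappa^2)^{-1}\delta_{r_0}$. Then
\[
h[u]+\kappa^2\|u\|^2=u(r_0)=r_0I_0(\kappa r_0)K_0(\kappa r_0).
\]
If $V\ge0$ has a fixed integral larger than $1/u(r_0)$ and is supported close
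enough to $r_0$, the trial function $u$ shows that $\kappa_1>\kappa$. Hence a
valid continuous weight obeys $w(r_0)\ge f(\kappa)u(r_0)$, that is,
$w\ge w_f$.

\emph{Step 3.}
Assume now that $1<p<2$ and $0<\alpha\le\gamma$. Put
$\beta:=\alpha/\gamma\in(0,1]$ and $n:=\beta+2$, so that $2p-1=n\gamma$. We
change variables by
\[
r=\tfrac2nx^{n/2},\qquad x^{-1/2}\tilde v(x)=r^{-1/2}v(r),\qquad
\tilde V(x)=x^\beta V(r).
\]
Then
\begin{align*}
h[v]+\int(\mu-V)v^2\,dr
&=\frac2n\int\left(\tilde v'^2
+\Big(\mu x^\beta-\frac1{4x^2}-\tilde V\Big)\tilde v^2\right)dx,\\
\int\tilde V^p\,dx&=\left(\frac n2\right)^\alpha\int V^pr^\alpha\,dr .
\end{align*}
With $l_j:=\mu_j^{1/n}$ we have
$\mu_jx^\beta-\frac1{4x^2}=l_j^2U_*(l_jx)=:U_j(x)$, and $\tilde V$ binds $U$
on the image $\tilde\Omega$ of $\Omega$. The functions
$u_j(x):=l_j^\tau u_*(l_jx)$ solve \eqref{eq:el}, with
\[
V_j(x)=l_j^2V_*(l_jx),\qquad e_j(x)=l_j^2e_*(l_jx),\qquad
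c_j(x)=l_j^2c_*(l_jx).
\]
Since $l_1\ge\dots\ge l_N$, Proposition \ref{profile} provides exactly the
hypotheses of Proposition \ref{comparison}. Thus
$\sum_j\int_{\tilde\Omega}V_j^p\,dx\le\int_{\tilde\Omega}\tilde V_+^p\,dx$,
and by Step 1 this holds for general $V$. We let $\Omega$ exhaust $\R_+$ and
use $l_j^{2p-1}=\mu_j^\gamma$. If $V_0$ is the potential with
$\tilde V_0=V_*$, the result is
\[
\sum_j\mu_j^\gamma\int_{\R_+}V_0^pr^\alpha\,dr\le\int_{\R_+}V_+^pr^\alpha\,dr .
\]
The function $v_0$ with $\tilde v_0=u_*$ lies in the form domain of $H_0$ and
satisfies $h[v_0]+\|v_0\|^2=\int V_0v_0^2\,dr$. H\"older's inequality
therefore gives $\int V_0^pr^\alpha dr\ge S_{p,\alpha}^{-p}$, and we arrive at
\begin{equation}\label{eq:final}
\sum_j\mu_j^\gamma\le S_{p,\alpha}^p\int_{\R_+}V_+^pr^\alpha\,dr .
\end{equation}
In view of \eqref{eq:lower}, this is the assertion.

\emph{Step 4.}
It remains to include $\alpha=0$ and $p=2$. By Step 1 we may take $V$ bounded
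and supported in $\Omega$. The sum and the integral in \eqref{eq:final} are
then continuous in $(p,\alpha)$. By H\"older's inequality $\log S_{p,\alpha}$
is a convex function of $(1/p,\alpha/p)$, and it is finite by
\eqref{eq:lower}. Hence it is upper semicontinuous on closed segments. We may
thus let $\alpha\downarrow0$ in \eqref{eq:final} at fixed $p\in(1,2)$.
Afterwards we let $p\uparrow2$ at fixed $\alpha\in[0,1)$, which is possible
because $\frac{3-\alpha}2>\alpha$. This completes the proof. \qed

\section{The Riccati equation and the one-state problem}\label{sec:proofs}

\subsection{A connecting path}

We use the homotopy invariance of the number of zeros modulo two, see
\cite[\S4]{Mi} and, for bundles, \cite[Section 5]{OA1}. It reads as follows.
Consider a homotopy of smooth sections of a vector bundle of rank $d$ over a
$d$-dimensional manifold without boundary, and assume that its total zero set
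is compact. If the initial section has an odd number of zeros, all
transversal, then the final section has a zero.

\begin{proof}[Proof of Proposition \ref{path}]
If $B'=B^2-U+W$, then for $v\in C_0^\infty((x_-,x_+);\R^N)$
\begin{equation}\label{eq:square}
\int_\Omega\left(|v'|^2+v^T(U-W)v\right)dx=\int_\Omega|v'+Bv|^2\,dx\ge0 .
\end{equation}
Taking $B=B_0$, $W=0$ and using \eqref{eq:binds}, we see that
$\|v\|_V^2:=\int V|v|^2dx$ defines a norm on $F:=F_1\times\dots\times F_N$. As
$F$ is finite-dimensional, there is an $\varepsilon>0$ with
\begin{equation}\label{eq:gap}
\int_\Omega\left(|v'|^2+v^TUv\right)dx\le(1-\varepsilon)\|v\|_V^2,
\qquad v\in F .
\end{equation}

Let $\chi\in C_0^\infty(\R)$ be non-negative. For $v\in F$ and
$s,\theta\in[0,1]$ we solve
\[
Y'=W_s+\theta\left(\chi(\tr Y^2)Y^2+B_0Y+YB_0\right),\qquad
W_s:=\frac{V\,vv^T}{1+s|v|^2},
\]
with $Y(x_-)=0$. The solution is symmetric, exists on $\Omega$ and depends
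smoothly on $(v,s,\theta)$. Put $\Phi_{s,\theta}(v):=Y(x_+)-D$. We move
$(s,\theta)$ along straight lines from $(0,0)$ to $(0,1)$ and on to $(1,1)$,
and we first show that the zeros of $\Phi$ stay bounded.

With $\Lambda:=\exp(-\theta\int_{x_-}^xB_0)$ one has
$(\Lambda Y\Lambda)'\ge\Lambda W_s\Lambda\ge0$. At a zero of $\Phi$, both
$\sup_\Omega\|Y\|$ and $\int\tr W_s\,dx$ are therefore bounded in terms of
$B_0$ and $D$ alone. We fix $\chi$ so that $\chi(\tr Y^2)=1$ for all $Y$ obeying
this bound. On the first segment $\int\tr W_0\,dx=\|v\|_V^2$, so $v$ is
bounded. On the second segment $B:=B_0+Y$ solves $B'=B^2-U+W_s$. Since
$v^TW_sv\ge V(|v|^2-1)$, we infer from \eqref{eq:square} and \eqref{eq:gap}
that $\varepsilon\|v\|_V^2\le\int V\,dx$.

If $v_j=0$, the $j$-th column of $Y$ solves a homogeneous linear equation and
vanishes identically, so $Y(x_+)\ne D$. Hence the zeros stay in a compact
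subset of $F^\circ:=\prod_j(F_j\setminus\{0\})$. The group of diagonal
matrices $\Sigma$ with entries $\pm1$ acts freely on $F^\circ$, and
$\Phi(\Sigma v)=\Sigma\Phi(v)\Sigma$. Thus $\Phi$ defines a homotopy of
sections of a vector bundle over the quotient. The rank and the dimension
both equal $N(N+1)/2$.

Choose a $\|\cdot\|_V$-orthonormal basis of $F_N$ whose first $j$ elements
span $F_j$. It identifies $v\in F$ with a lower triangular matrix $L$, and
$\Phi_{0,0}=LL^T-D$. The zeros $L=\Sigma D^{1/2}$ form a single orbit. They
are transversal, because $L\mapsto LD^{1/2}+D^{1/2}L^T$ is a bijection from
lower triangular onto symmetric matrices. Consequently $\Phi_{1,1}$ has a
zero. The corresponding $B=B_0+Y$ and $W=W_1$ have the required properties.
\end{proof}

\subsection{A matrix inequality}

We begin with a comparison of the left and right absolute values of a matrix.

\begin{lemma}\label{partial}
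Let $G=G^T$ be a complex matrix and $k=\diag(k_j)$ with
$k_1\ge\dots\ge k_N>0$. Put
\[
R(k):=(Gk^2G^*)^{1/2},\quad \tilde R(k):=(kG^*Gk)^{1/2},\quad
d_j(k):=\tilde R(k)_{jj}-R(k)_{jj}.
\]
Then $\sum_ja_jd_j(k)\ge0$ for all real numbers $a_1\ge\dots\ge a_N$.
\end{lemma}

\begin{proof}
The matrices $R(k)$ and $\tilde R(k)$ have the same eigenvalues, so
$\sum_jd_j(k)=0$. By summation by parts it suffices to show that
$\sum_{j\le m}d_j(k)\ge0$ for each $m$. If $k$ is scalar, all $d_j(k)$ vanish,
since $GG^*$ is the entrywise conjugate of $G^*G$.

Next, let $\hat k=\Gamma k$ with a diagonal matrix $0<\Gamma\le1$. The square
root is operator monotone, so $R(\hat k)\le R(k)$. From
$(\Gamma\tilde R(k)\Gamma)^2\le\Gamma\tilde R(k)^2\Gamma=\tilde R(\hat k)^2$
we also get $\Gamma\tilde R(k)\Gamma\le\tilde R(\hat k)$, a special case of
Hansen's inequality \cite{Ha}. Hence
\begin{equation}\label{eq:dmono}
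d_j(\hat k)\ge d_j(k)\qquad\text{whenever }\hat k_j=k_j .
\end{equation}
Now take $\hat k_j:=\min\{k_j,k_m\}$. For $j>m$ we use \eqref{eq:dmono} as it
stands. For $j\le m$ we use it with the scalar matrix $k_m$ in place of $k$,
and find $d_j(\hat k)\ge0$. Therefore
\[
\sum_{j\le m}d_j(k)=-\sum_{j>m}d_j(k)\ge-\sum_{j>m}d_j(\hat k)
=\sum_{j\le m}d_j(\hat k)\ge0 .\qedhere
\]
\end{proof}

Let $k$ be as in the lemma, and let $B$ be a real symmetric matrix such that
\[
P(s):=s^2-2sB+k^2>0\qquad\text{for all }s\in\R .
\]
We define the real symmetric matrices
\begin{equation}\label{eq:RZ}
R:=\frac1\pi\int_\R P(s)^{-1}ds>0,\qquad
Z:=\frac1\pi\int_0^\infty\left(P(s)^{-1}-P(-s)^{-1}\right)\frac{ds}s .
\end{equation}
The factorization theorem for positive monic matrix polynomials
\cite[Chapter 12]{GoLaRo} provides a matrix $A$ with spectrum in the open
upper half-plane such that $P(s)=(s-A^*)(s-A)$. In other words, $A+A^*=2B$
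and $A^*A=k^2$. We claim that
\begin{equation}\label{eq:AR}
AR-RA^*=2i,\qquad RA=Zk^2+i,\qquad \im\tr A=\tr R^{-1}.
\end{equation}
Indeed, $AP^{-1}=sP^{-1}-(s-A^*)^{-1}$ implies
\begin{align*}
AP^{-1}-P^{-1}A^*&=(s-A)^{-1}-(s-A^*)^{-1},\\
s^{-1}k^2P^{-1}&=A^*P^{-1}-(s-A^*)^{-1}+s^{-1}.
\end{align*}
We take principal value integrals and use $\int(s-A)^{-1}ds=i\pi$. This gives
the first identity and the adjoint of the second. The third follows from the
first on multiplying by $R^{-1}$ and taking the trace.

\begin{lemma}\label{key}
Let $c=\diag(c_j)\ge0$ and $t=\diag(t_j)$ with $-k_j<t_j<k_j$. If
$k_j^2-2c_j$ is non-increasing in $j$, then
\begin{equation}\label{eq:key}
\tr R^{-1}-\tr R(k^2-B^2)+\tr c(R-tZ)
\ge\sum_jc_j\frac{\sqrt{k_j^2-t_j^2}}{k_j^2}.
\end{equation}
Equality holds for $B=t$.
\end{lemma}

\begin{proof}
The matrix $O:=Ak^{-1}$ is unitary. By \eqref{eq:AR} we have $RO=Gk$, where
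$G:=Z+ik^{-2}=G^T$. Thus $R$ and $\tilde R:=O^*RO$ are the two matrices of
Lemma \ref{partial}. We write $d_j=\tilde R_{jj}-R_{jj}$.

By \eqref{eq:AR},
\[
\tr RA^2=\tr A(RA^*+2i)=\tr Rk^2+2i\tr A .
\]
Moreover $\tr RAA^*=\tr k^2\tilde R$. Expanding $4B^2=(A+A^*)^2$, we obtain
$4\tr RB^2=3\tr Rk^2+\tr k^2\tilde R-4\tr R^{-1}$, that is,
\[
\tr R^{-1}-\tr R(k^2-B^2)=\frac14\sum_jk_j^2d_j .
\]
On the other hand, two applications of the Cauchy-Schwarz inequality give
\[
t_jZ_{jj}+\frac{\sqrt{k_j^2-t_j^2}}{k_j^2}
\le\left|k_jZ_{jj}+\frac i{k_j}\right|=|(RO)_{jj}|
\le\sqrt{R_{jj}\tilde R_{jj}}\le R_{jj}+\frac{d_j}2 .
\]
The left side of \eqref{eq:key} therefore exceeds the right side by at least
$\frac14\sum_j(k_j^2-2c_j)d_j$, which is non-negative by Lemma \ref{partial}.

For $B=t$ one has $R=(k^2-t^2)^{-1/2}$ and $Z=tk^{-2}R$, and equality follows.
\end{proof}

\subsection{Comparison with uncoupled channels}\label{sec:comparison}

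\begin{proof}[Proof of Proposition \ref{comparison}]
Let $t$, $e$, $c$ be the diagonal matrices with entries \eqref{eq:tec}, and
put $W_t:=\diag(V_j)$.

\emph{Step 1.}
The solution of $b'=b^2-U_j$ with $b(x_-)=t_j(x_-)$ stays strictly below $t_j$
for $x>x_-$, by \eqref{eq:tecode}. Since also $b'\ge-U_j$, it exists on
$\Omega$. Proposition \ref{path} therefore gives a solution $(B,W)$ of
\eqref{eq:riccati} with
\[
B(x_-)=t(x_-),\qquad B(x_+)=t(x_+).
\]
By \eqref{eq:tecode} we have $|(\sqrt{e_j})'|\le c_j$, and so
$(\pm\sqrt e)'-e\le-U\le B'-B^2$. As $-\sqrt e<t<\sqrt e$, Lemma \ref{order}
yields $-\sqrt e<B<\sqrt e$ on $\Omega$. Hence $(v^TBv)^2<v^Tev$ for real unit
vectors $v$, which means that $s^2-2sB+e>0$ for all real $s$.

\emph{Step 2.}
For $z>0$ put $k^2:=e+z$, define $P$, $R$, $Z$ as in \eqref{eq:RZ}, and let
\[
J:=-\frac1{2\pi}\int_0^\infty\log\frac{\det P(s)}{\det P(-s)}\,\frac{ds}s,
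\qquad Q:=e-B^2 .
\]
We have $B'=W+c-Q$ and $e'=2ct$. Differentiation in $x$ and Lemma \ref{key}
give
\begin{align*}
J'=\tr RB'-\tfrac12\tr Ze'
&=\tr R(W+z)-\tr R(k^2-B^2)+\tr c(R-tZ)\\
&\ge\tr R(W+z)-\tr R^{-1}+\rho,
\end{align*}
where $\rho$ is the right side of \eqref{eq:key}. Consequently
\begin{equation}\label{eq:calibration}
\left(z^{-1/2}\tr B-J\right)'-z^{-1/2}\tr c+\rho\le\mathcal L_z(B,W),
\end{equation}
where
\[
\mathcal L_z(B,W):=z^{-1/2}\tr(W-Q)-\tr R(W+z)+\tr R^{-1}.
\]
The same computation applies to the pair $(t,W_t)$, and for this pair
\eqref{eq:calibration} is an equality. The integral over $\Omega$ of the left
side is the same for both pairs, because $B$ and $t$ agree at the endpoints.
Thus
\begin{equation}\label{eq:eachz}
\int_\Omega\mathcal L_z(t,W_t)\,dx\le\int_\Omega\mathcal L_z(B,W)\,dx,
\qquad z>0 .
\end{equation}

\emph{Step 3.}
We integrate over $z$, following \cite[Section 3]{OA2}. At a fixed $x$ write
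$\mathcal L_z=\tr(z^{-1/2}-R)W-\phi-\psi$ with
\[
\phi:=z^{-1/2}\tr Q+2Nz^{1/2}-2\tr R^{-1},\qquad
\psi:=\tr(R^{-1}+zR)-2Nz^{1/2}.
\]
Since $\det P(s)=|\det(s-A)|^2$, an elementary integral and \eqref{eq:AR} give
\[
\lim_{L\to\infty}\frac1\pi\int_{-L}^L\log\frac{\det P(s)}{(s^2+1)^N}\,ds
=2\im\tr A-2N=2\tr R^{-1}-2N .
\]
As $\partial_z\log\det P=\tr P^{-1}$, it follows that
$2\partial_z\tr R^{-1}=\tr R$. Therefore
\begin{equation}\label{eq:phipsi}
\partial_z(z^{1/2}\phi)=-z^{-1/2}\psi .
\end{equation}

For large $z$ we expand the inverse of $P=(s-B)^2+z+Q$ in powers of $Q$ and
find
\[
R=z^{-1/2}+O(z^{-3/2}),\qquad
\tr R=Nz^{-1/2}-\tfrac12z^{-3/2}\tr Q+O(z^{-5/2}).
\]
Hence $\phi\to0$ and $\partial_z\phi=O(z^{-5/2})$. It follows that $\phi$,
$\psi$ and $z^{-1/2}-R$ are $O(z^{-3/2})$ at infinity. At zero they are
$O(z^{-1/2})$, since $R$ and $R^{-1}$ remain bounded by Step 1. These bounds
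are uniform on $\Omega$. As $0<\tau<1$, all terms are integrable against
$z^{\tau-1/2}dz$, and integration by parts in \eqref{eq:phipsi} gives
$\tau\int z^{\tau-1/2}\phi\,dz=\int z^{\tau-1/2}\psi\,dz$. Under the integral
we may thus replace $\phi+\psi$ by $q\psi$. With $M:=W/q$ this yields
\[
\int_0^\infty\!\mathcal L_z\,z^{\tau-\frac12}dz
=q\int_0^\infty\!\tr\left(z^{-\frac12}M+2z^{\frac12}-R^{-1}-R(z+M)\right)
z^{\tau-\frac12}dz .
\]
Expanding the squared Hilbert-Schmidt norm of $R^{-1/2}-R^{1/2}\sqrt{z+M}$
shows that $\tr(R^{-1}+R(z+M))\ge2\tr\sqrt{z+M}$. Hence, by scaling,
\[
\int_0^\infty\mathcal L_z(B,W)\,z^{\tau-\frac12}dz
\le q\int_0^\infty\tr\left(\sqrt{z+M}-\sqrt z\right)^2z^{\tau-1}dz
=a_p\tr W^p,
\]
where $a_p\in(0,\infty)$ depends only on $p$. For the pair $(t,W_t)$ this is
an equality, because then $M=e-t^2$ and $R=(z+M)^{-1/2}$. We conclude from
\eqref{eq:eachz} that
\[
\int_\Omega\tr W_t^p\,dx\le\int_\Omega\tr W^p\,dx
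\le\int_\Omega(\tr W)^p\,dx\le\int_\Omega V^p\,dx .\qedhere
\]
\end{proof}

\subsection{The one-state optimizer}

\begin{proof}[Proof of Proposition \ref{profile}]
We drop the index $*$.

\emph{Step 1. Existence and boundary behavior.}
For $u=\sqrt x\,g$ one has $\|u\|_{\mathcal H}^2=\int(g'^2+x^\beta g^2)x\,dx$.
Integrating $(g^2)'$ over $(x,\infty)$, and $g'$ over $(x,1)$, we get
\[
u(x)^2\le\|u\|_{\mathcal H}^2\cdot
\begin{cases}
x^{-\beta/2},&x\ge1,\\
2x(1+|\log x|),&x\le1.
\end{cases}
\]
Together with $\int x^\beta u^2dx\le\|u\|_{\mathcal H}^2$ and local
compactness, this shows that $\mathcal H$ embeds compactly into
$L_{2q}(\R_+)$. Hence $\|u\|_{2q}/\|u\|_{\mathcal H}$ has a non-negative
maximizer. A multiple $u$ of it solves \eqref{eq:el}, and $u>0$ by uniqueness
for the Cauchy problem. Also $V^p=q^pu^{2q}$ is integrable.

Near zero, $(xg')'=x(x^\beta-V)g=O(x)$. So $xg'$ has a limit, which vanishes
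because $\int xg'^2dx<\infty$. Thus $g'=O(x)$ and $g(0)$ exists. If $g(0)=0$,
the equation would give $g(x)\le\mathrm{const}\,x^2\sup_{(0,x)}g$ for small
$x$, contradicting $g>0$. Therefore
\begin{equation}\label{eq:zero}
u^2=O(x),\qquad xt=-\tfrac12+O(x^2)\qquad\text{as }x\to0 .
\end{equation}

At infinity $u\to0$, and so eventually $u''\ge u$. There $u$ is convex and
decreasing, and $u'^2-u^2$ decreases to zero. Hence $t\ge1$, that is,
$u(y)\le u(x)\exp(x-y)$ for large $x$ and $y\ge x$. The function
$cu^2=u'^2+u^{2q}-Uu^2$ tends to zero and has derivative $-U'u^2$. Thus
\[
c(x)=u(x)^{-2}\int_x^\infty U'(y)u(y)^2\,dy .
\]
Since $U'$ is positive, and bounded at infinity, the same is true of $c$.

\emph{Step 2. Monotonicity of $x^2e$.}
Let a dot denote $x\frac d{dx}$, let $n=\beta+2$, and put
\[
\xi:=xt,\quad w:=x^2u^{2/\tau},\quad \zeta:=x^2c,\quad a:=x^n,\quad
y:=\xi+\zeta .
\]
The functions $w$, $\zeta$, $a$ are positive, and
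$x^2e=\xi^2+w=\zeta+a-\frac14$. By \eqref{eq:tecode}, the function
$\Pi:=\frac12x(x^2e)'$ satisfies
\begin{equation}\label{eq:Pi}
\Pi=x^2e+\xi\zeta=\xi y+w=(1+\xi)\zeta+a-\tfrac14 ,
\end{equation}
and furthermore
\begin{equation}\label{eq:dots}
\dot\xi=y+w/\tau,\qquad \dot\zeta=2\Pi-na,\qquad
\dot\Pi=2(1+\xi)\Pi-na\xi+\zeta\dot\xi .
\end{equation}
At a point where $\Pi\le0$, \eqref{eq:Pi} forces $\xi<0$ and $y>0$. Then
$\dot\xi>0$ and
\[
x\left(x^{-2}u^2\Pi\right)'=x^{-2}u^2\left(-na\xi+\zeta\dot\xi\right)>0 .
\]
By \eqref{eq:zero} we have $\Pi=O(x^2)$, so $x^{-2}u^2\Pi\to0$ as $x\to0$. A
function with this limit which increases wherever it is non-positive cannot
take negative values. Hence $\Pi\ge0$.

\emph{Step 3. Monotonicity of $x^2(e-2c)$.}
Put $\Delta:=\frac12x(x^2(e-2c))'=na-\Pi$. We claim that $\dot\Delta<0$ at
every zero of $\Delta$. Granting this, suppose that $\Delta(x_0)<0$. Then
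$\Delta<0$ on $[x_0,\infty)$. This is impossible, since
$x^2(e-2c)=x^2(U-c)\to+\infty$ by Step 1. So the claim implies $\Delta\ge0$.

To prove the claim, consider a point where $\Pi=na$, and put
\[
\lambda:=1+\xi,\qquad \eta:=\lambda-\tfrac12,\qquad
m:=\beta+1\in(1,2],\qquad b:=ma .
\]
From \eqref{eq:Pi} we read off
\[
\lambda\zeta=\tfrac14+b,\qquad \lambda y=\eta^2+b,\qquad
y+w=na+(2-\lambda)y .
\]
In particular $\lambda>0$ and $y>0$. By \eqref{eq:dots} and $\tau<1$,
\[
\dot\Delta=na(m-\lambda)-\zeta\dot\xi<na(m-\lambda)-\zeta(y+w).
\]
This is negative if $\lambda\ge2$, so let $\lambda<2$. Since $m\le2$, we have
$na=(1+\frac1m)b\ge\frac32b$ and
\[
na(m-\lambda)=\left(m+1-\lambda-\tfrac\lambda m\right)b
\le\tfrac32(2-\lambda)b .
\]
Therefore, with $d:=2-\frac\lambda4-\frac{\lambda^2}2$,
\begin{align*}
-\lambda^2\dot\Delta
&>\left(\tfrac14+b\right)\left(\tfrac32\lambda b+(2-\lambda)(\eta^2+b)\right)
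-\tfrac32\lambda^2(2-\lambda)b\\
&=\left(2+\tfrac\lambda2\right)b^2-d\eta\,b+\tfrac14(2-\lambda)\eta^2 .
\end{align*}
The discriminant of this quadratic polynomial in $b$ equals
$\eta^2\lambda^2\big((\frac14+\frac\lambda2)^2-\frac32\big)$, which is
non-positive for $\lambda\le\frac{19}{10}$. For $\frac{19}{10}<\lambda<2$ one
has $d<0<\eta$, and all three terms are positive. In either case
$\dot\Delta<0$.
\end{proof}

\section{Related half-line operators}

For $\sigma\ne2$ let $H_\sigma$ be the operator introduced in
\cite[Section 5]{EkFr} through the generalized Hardy form
\[
\int_{\R_+}\left(r^\sigma|u'|^2-\frac{(\sigma-1)^2}4r^{\sigma-2}|u|^2\right)dr .
\]

\begin{corollary}
Let $\gamma$, $\alpha$ and $C_{\gamma,\alpha}$ be as in Theorem \ref{main},
and put $\theta:=1-\sigma/2$. Then
\[
\tr(H_\sigma-V)_-^\gamma\le|\theta|^{-\alpha}C_{\gamma,\alpha}
\int_{\R_+}V(r)_+^p\,r^{\theta(1+\alpha)-1}\,dr,
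\]
and the constant cannot be lowered.
\end{corollary}

\begin{proof}
It is shown in the proof of \cite[Theorem 5.1]{EkFr} that $H_\sigma-V$ is
unitarily equivalent to $\theta^2H_0-V(r^{1/\theta})$. After a change of
variables the inequality is thus equivalent to \eqref{eq:ef}.
\end{proof}

The linear bound does not depend on the Hardy coupling being critical.

\begin{theorem}
For $\nu>0$, Theorem \ref{linear} holds with $H_0$ replaced by the Friedrichs
extension of $-\frac{d^2}{dr^2}+(\nu^2-\frac14)r^{-2}$ and with $I_0K_0$
replaced by $I_\nu K_\nu$.
\end{theorem}

\begin{proof}
Repeat Steps 1 and 2 of Subsection \ref{sec:proof} with the solutions
$\sqrt r\,I_\nu(\kappa r)$ and $\sqrt r\,K_\nu(\kappa r)$. They are positive,
their Wronskian is the same as for $\nu=0$, and their product is the diagonal
of the resolvent kernel. No other property was used.
\end{proof}

\begin{remark}
The choice $\nu=1/2$ gives the best constant in the half-line inequality of
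Egorov-Kondrat'ev at its endpoint. For the Dirichlet operator and
$0\le\alpha<1$ the sharp bound is
\[
\tr\left(-\frac{d^2}{dr^2}-V\right)_-^{\frac{1-\alpha}2}
\le\sup_{s>0}\frac{1-\exp(-2s)}{2s^\alpha}\int_{\R_+}V(r)_+\,r^\alpha\,dr .
\]
\end{remark}

\end{document}
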